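# The connectivity of graphs with a vertex-transitive double cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grynkiewicz, Lev and Serra determined the vertex connectivity of addition Cayley graphs of finite abelian groups. We determine the vertex connectivity of every finite graph whose bipartite double cover is vertex-transitive, and we describe the smallest sides of its minimum cuts. This class contains all vertex-transitive graphs, all generalized Cayley graphs, and the addition Cayley graphs of all finite groups. In particular, the three main theorems of Grynkiewicz, Lev and Serra extend to arbitrary finite groups. For generalized Cayley graphs a further family of minimum cuts, built from line graphs, is needed.

## 1. Introduction

Graphs are finite and undirected. Loops are allowed and contribute 1 to the degree. A *separation* of a graph on $V$ is a pair $(X,Y)$ of disjoint nonempty sets with no edge between them. Its *order* is $|V|-|X|-|Y|$. The connectivity $\kappa$ of a non-complete graph is the least order of a separation, and a complete graph has $\kappa=|V|-1$. A *$\kappa$-atom* is a set of least size that is a side of a separation of order $\kappa$.

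### 1.1 Previous results

Let $R$ be a finite group and $S\subseteq R$ a union of conjugacy classes. The *addition Cayley graph* $\operatorname{Cay}^+(R,S)$ has vertex set $R$, with $x\sim y$ if and only if $xy\in S$. For abelian $R$ and $S\ne R$, Grynkiewicz, Lev and Serra [GLS, Theorems 1–3] proved the following.

1. The connectivity is the minimum of $|S|$ and the numbers $|SH|-|H|$, where $H$ runs over two explicit families of subgroups.
2. The second family is needed for at most one subgroup.
3. If $\kappa<|S|$, then $\kappa=\min\{|SH|-|H|:SH\ne R\}$.

Their proof uses the theorems of Kneser and Kemperman, which are specific to abelian groups.

To my knowledge, [GLS] is still the strongest result on this problem. Criteria for being connected are known for non-abelian addition Cayley graphs (Amooshahi and Taeri [AT]) and for generalized Cayley graphs (Liao, Liu and Zhang [LLZ]). In vertex-transitive graphs the $\kappa$-atoms are blocks of imprimitivity (Mader [M], Watkins [W]), but this already fails for the graphs of [GLS]. Small product sets in arbitrary groups were studied by Hamidoune [H], Serra and Zémor [SZ], and DeVos [D]. In graph terms, their results concern pairs of sets with no edge between them, without the requirement that the sets be disjoint. That requirement is the main difficulty here.

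### 1.2 New results

Let $\Gamma$ be a graph on $V$. Call a transitive group $G\le\operatorname{Sym}(V)$ *admissible* if for every $g\in G$ there is $g'\in G$ such that
$$x\sim y\iff gx\sim g'y\qquad(x,y\in V).\tag{1}$$
The elements of $G$ need not be automorphisms. The pairs $(g,g')$ satisfying (1) form a group that is closed under exchanging coordinates. A graph with an admissible group is regular, and we write $d$ for its degree.

An admissible group exists exactly when the bipartite double cover $\Gamma\times K_2$ is vertex-transitive. Indeed, the pairs of permutations satisfying (1) are the automorphisms of the cover that preserve both layers, and exchanging the layers is always an automorphism. This gives one direction. Conversely, an automorphism taking $(x,0)$ to $(y,0)$ restricts to a layer-preserving isomorphism between their components, and this extends to a layer-preserving automorphism. So if the cover is vertex-transitive, the group of all first coordinates $g$ is admissible.

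A *block system* is a $G$-invariant partition $\mathcal B$ of $V$, possibly into singletons. In the quotient $\Gamma/\mathcal B$, two blocks, possibly equal, are adjacent if an edge of $\Gamma$ joins them. The group induced by $G$ is admissible for the quotient. Let $d_{\mathcal B}$ be the degree of the quotient, and put
$$\beta(\mathcal B)=|B|\,(d_{\mathcal B}-1)\qquad(B\in\mathcal B).$$

We need three types of regular graph.

* **Type I.** The graph has a loop, and its degree is less than its number of vertices.
* **Type II.** The vertices are divided into one or more parts of equal size at least 4. Each part induces a loopless perfect matching, and vertices in different parts are adjacent.
* **Type III.** The vertices are the edges of a simple $k$-regular graph $\Delta$ with $k\ge3$, and $e\sim f$ if and only if $f$ and $\tau e$ have no common end. Here $\tau$ is an automorphism of $\Delta$ of order 2 such that every edge has an end in common with its image, and some vertex $v$ is neither equal nor adjacent to $\tau v$. Such a graph is loopless. A *star* is the set of all $k$ edges at a vertex of $\Delta$.

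**Theorem 1.** *Let $\Gamma$ be a non-complete graph of degree $d$ with an admissible group $G$. Then*
$$\kappa(\Gamma)=\min\bigl(\{d\}\cup\{\beta(\mathcal B):\Gamma/\mathcal B\text{ has type I, II or III}\}\bigr).\tag{2}$$
*Moreover, if $\kappa(\Gamma)<d$, then*
$$\kappa(\Gamma)=\min\{\beta(\mathcal B):d_{\mathcal B}<|\mathcal B|\}.\tag{3}$$

**Theorem 2.** *In the setting of Theorem 1, suppose that $\kappa<d$, and let $X$ be any $\kappa$-atom. There is a block system $\mathcal B$ with $\beta(\mathcal B)=\kappa$ for which one of the following holds.*

* *(a) $X$ is a block of $\mathcal B$, and $\Gamma/\mathcal B$ has type I.*
* *(b) $X$ is a union of two blocks of $\mathcal B$. Either $\Gamma/\mathcal B$ has type II, or $\Gamma/\mathcal E$ has type I for some block system $\mathcal E$ with $\beta(\mathcal E)=\kappa$.*
* *(c) $\Gamma/\mathcal B$ has type III, $G$ permutes its stars, and $X$ is the union of the blocks in a star. The set $X$ is not a block of any block system.*

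Section 6 shows that type III cannot be omitted, even for generalized Cayley graphs.

For addition Cayley graphs the result can be made explicit. Let $\mathcal H$ be the family of normal subgroups $H$ of $R$ such that $SH\neq R$ and $SH$ contains a square. Put $\eta=\min_{H\in\mathcal H}(|SH|-|H|)$, with $\min\varnothing=\infty$. Let $\mathcal L^*$ be the family of normal subgroups $L$ for which there is $s\in S$ such that, with $R_0=\langle s\rangle L$:

* (S1) $sL$ is central in $R/L$ and has order $2^j\ge4$;
* (S2) $SL=(R\setminus R_0)\cup sL$, and $SL$ contains no square;
* (S3) $S\cap sL$ does not lie in a coset of a normal subgroup of $R$ properly contained in $L$.

**Theorem 3.** *Let $R$ be any finite group, $S\ne R$ a union of conjugacy classes, and $\kappa=\kappa(\operatorname{Cay}^+(R,S))$.*

1. *At most one $L\in\mathcal L^*$ satisfies $|SL|-|L|<|S|$. If there is such an $L$, then $\kappa=|SL|-|L|$ and $\eta\ge|S|$. Otherwise $\kappa=\min\{\eta,|S|\}$.*
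2. *If $\kappa<|S|$, then $\kappa=\min\{|SH|-|H|:H\trianglelefteq R,\ SH\ne R\}$.*

For abelian $R$, the families $\mathcal H$ and $\mathcal L^*$ are those of [GLS], where the absence of squares is expressed by conditions (L2) and (L3). So Theorem 3 contains the three main theorems of that paper.

As a sample application, if $R$ is non-abelian simple, then $\kappa=|S|-1$ when $S$ contains a square, and $\kappa=|S|$ otherwise. The exceptional family also has non-abelian instances. In the Pauli group of order 16, with centre $\langle i\rangle$, the set $S=(R\setminus\langle i\rangle)\cup\{i\}$ gives $\kappa=12<13=\min\{\eta,|S|\}$.

**Method and credit.** Section 2 adapts the atom method of Mader, Watkins and Hamidoune. Lemma 7 is in the spirit of Olson's bound on product sets [O]. The "lines" of Section 4 are analogues of Hamidoune's 2-atoms, and configurations related to our stars occur among the critical pairs of [SZ] and [D]. The only external result used is the Mader–Watkins bound, in the following form: *a connected simple vertex-transitive graph of degree at least 3 is 3-connected* [M, W; GR, Theorem 3.4.2].

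## 2. Fragments and atoms

In Sections 2–4, $\Gamma$ is non-complete, $G$ is admissible, $n=|V|$ and $d\ge1$. The case $d=0$ is trivial. A *translate* of a set $F$ is a set $gF$ with $g\in G$.

Let $N(F)$ be the set of vertices with a neighbour in $F$; it may meet $F$. The *dual* of $F$ is $F^*=V\setminus N(F)$, and we write $x^*$ for $\{x\}^*$. By (1), $(gF)^*=g'F^*$.

A *free pair* is a pair $(X,Y)$ of nonempty sets, not necessarily disjoint, with $Y\subseteq X^*$. This condition is symmetric in $X$ and $Y$. The *size* of the pair is $|X|+|Y|$. Let $M$ be the largest size of a free pair, and put $\mu=n-M$. Separations and the pairs $(\{x\},x^*)$ are free, so
$$\mu\le\kappa,\qquad \mu\le d-1.$$

A *fragment* is a side of a free pair of size $M$. If $F$ is a fragment, then $|F|+|F^*|=M$ and $F^{**}=F$. Duals and translates of fragments are fragments.

**Lemma 4.** *Let $F_1,F_2$ be intersecting fragments. If $|F_1\cup F_2|\le M$, then $F_1\cap F_2$ is a fragment with dual $F_1^*\cup F_2^*$. If $|F_1\cup F_2|<M$, then also $F_1\cup F_2$ is a fragment with dual $F_1^*\cap F_2^*$.*

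*Proof.* The numbers
$$|F_1\cap F_2|+|F_1^*\cup F_2^*|\quad\text{and}\quad|F_1\cup F_2|+|F_1^*\cap F_2^*|$$
add up to $2M$. The first is the size of a free pair. The second is either the size of a free pair or equals $|F_1\cup F_2|$. So both are at most $M$, and both equal $M$. ∎

An *atom* is a fragment of least size. Let $a$ be this size.

**Lemma 5.** *The atoms form a block system $\mathcal A$. Every fragment is a union of atoms, and so is $N(A)$ for each atom $A$. Moreover,*
$$\mu=\beta(\mathcal A)=\min\{\beta(\mathcal B):d_{\mathcal B}<|\mathcal B|\}.$$

*Proof.* If an atom $A$ meets a fragment $F$, then $|A\cup F|<a+|F|\le|F^*|+|F|=M$. By Lemma 4, $A\subseteq F$. Together with transitivity, this shows that $\mathcal A$ is a block system and that fragments are unions of atoms. In particular $A^*$, and hence $N(A)$, is a union of atoms. Thus $d_{\mathcal A}<|\mathcal A|$ and $\mu=|N(A)|-a=\beta(\mathcal A)$.

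If $d_{\mathcal B}<|\mathcal B|$, then a block of $\mathcal B$ and the union of the blocks not adjacent to it form a free pair of size $n-\beta(\mathcal B)$. So $\beta(\mathcal B)\ge\mu$. ∎

**Lemma 6.** *Let $F$ be a fragment with $2|F|\le M$, and let $B(x)$ be the intersection of the translates of $F$ containing $x$. The sets $B(x)$ form a block system $\mathcal B_F$, and $F$ is a union of its blocks. Each block is a fragment whose dual is a union of translates of $F^*$. The block size divides $M$.*

*Proof.* Since $B(gx)=gB(x)$, all the sets $B(x)$ have the same size $b$. If $y\in B(x)$, then $B(y)\subseteq B(x)$, so $B(y)=B(x)$. Also $B(x)\subseteq F$ for $x\in F$. Repeated use of Lemma 4 gives the assertion about fragments and duals. By transitivity, every vertex lies in $B^*$ for the same number of blocks $B$. By double counting this number is $(M-b)/b$, so $b\mid M$. ∎

## 3. The connectivity is $d$ or $\mu$

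For a vertex $x$ in an atom $A$, put $\operatorname{Hol}(x)=N(A)\setminus N(x)$. This set has size
$$h=\mu+a-d<a.$$
By Lemma 5, $y\in\operatorname{Hol}(x)$ if and only if $x\in\operatorname{Hol}(y)$.

A *gap* is a free pair $(Z,W)$ with $Z\subseteq A$ and $W\subseteq N(A)$ for some atom $A$. In a gap, each side lies in $\operatorname{Hol}(x)$ for every $x$ in the other side. Hence $|Z|,|W|\le h$.

**Lemma 7.** *Every gap has size at most $(a+h)/2$.*

*Proof.* Assume that gaps exist, and let $\omega$ be their largest size. The gap $(\{x\},\operatorname{Hol}(x))$ shows that $\omega>h$. In any gap $Z\ne A$, so $Z$ is not a fragment, and the free pair $(Z,A^*\cup W)$ has size less than $M=a+|A^*|$. Hence $\omega<a$.

Among gaps of size $\omega$, choose $(Z,W)$ with $b=\min(|Z|,|W|)$ least. Call $Z$ the *short side* if $|Z|=b$, and call $W$ the short side otherwise. Every image $(Z_1,W_1)=(gZ,g'W)$ is again a gap of size $\omega$.

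We claim that if the short sides of $(Z,W)$ and $(Z_1,W_1)$ meet, then the two gaps coincide. First, the other sides also meet:

* Suppose that $|Z|=b$ and $Z\cap Z_1\ne\varnothing$. Then $(Z\cap Z_1,W\cup W_1)$ is a gap, so $|Z\cup Z_1|+|W\cap W_1|\ge\omega\ge2b>|Z\cup Z_1|$.
* Suppose that $|W|=b<|Z|$ and $y\in W\cap W_1$. Then $Z\cup Z_1\subseteq\operatorname{Hol}(y)$, so $|Z\cup Z_1|\le h<\omega<2|Z|$.

Thus $(Z\cap Z_1,W\cup W_1)$ and $(Z\cup Z_1,W\cap W_1)$ are both gaps, necessarily of size $\omega$. By the choice of $b$, the short sides coincide. By the maximality of $\omega$, so do the other sides. This proves the claim.

The short sides of the distinct images therefore partition $V$, so there are $n/b$ images. Their other sides cover every vertex equally often, namely $(\omega-b)/b$ times. Every atom contains the first coordinate of equally many images, namely $a/b$. So $b$ divides both $\omega$ and $a$, which gives $\omega\le a-b$. Adding $\omega\le h+b$ proves the lemma. ∎

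**Proposition 8.** *If $\kappa<d$, then $\kappa=\mu$.*

*Proof.* If $\Gamma/\mathcal A$ has a loop at $A$, then $A\subseteq N(A)$, and $(A,A^*)$ is a separation of order $\mu$. So assume that $\Gamma/\mathcal A$ is loopless.

Let $(X,Y)$ be a separation of order $\kappa$. Since $\kappa<d$, every vertex of $X$ has a neighbour in $X$. By minimality, so does every vertex outside $X\cup Y$. Hence $X^*=Y$, and likewise $Y^*=X$.

Call an atom *$X$-partial* if it meets $X$ but is not contained in $X$, and define *$Y$-partial* in the same way. Suppose there are no partial atoms. Then $a\mid\kappa$. Since $a\mid\mu$ and $\mu\le\kappa<d\le\mu+a$, we get $\kappa=\mu$. It remains to rule out partial atoms.

If $A$ is $X$-partial, then $A\not\subseteq Y^*$, so $(X\cap A,\,Y\cap N(A))$ is a gap. Any atom $B$ meeting $Y\cap N(A)$ is $Y$-partial, because $N(B)\supseteq A$ meets $X$. By symmetry, if partial atoms exist then both kinds exist. Let $A$ be any $X$-partial atom and $B$ any $Y$-partial atom, possibly equal to $A$.

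Suppose that $A$ and $B$ are not adjacent in $\Gamma/\mathcal A$. Then
$$\bigl((X\setminus N(B))\cup A,\ (Y\setminus N(A))\cup B\bigr)$$
is a free pair. Its size is $|X|+|Y|+2a$ minus the sizes of the two gaps $(X\cap A,Y\cap N(A))$ and $(Y\cap B,X\cap N(B))$. By Lemma 7 this is at least
$$n-\kappa+a-h=M+d-\kappa>M,$$
which is impossible. So $A$ and $B$ are adjacent, and in particular distinct. It follows that no atom meets both $X$ and $Y$.

If $Y\not\subseteq N(A)$, then $(X\cup A,\,Y\setminus N(A))$ is therefore a separation. Gaps have size less than $a$, so its order is less than $\kappa$, a contradiction. Hence $Y\subseteq N(A)$, and so $|Y|\le h$. Similarly $|X|\le h$. But then
$$2h\ge n-\kappa>n-d=|A^*|+h\ge a+h,$$
contradicting $h<a$. ∎

Proposition 8 and Lemma 5 prove (3).

## 4. The structure of $\kappa$-atoms

We now prove Theorem 2. Assume $\kappa<d$, so that $\kappa=\mu$. The separations of order $\kappa$ are then the pairs $(F,F^*)$ in which $F$ is a fragment disjoint from its dual. Let $X$ be a $\kappa$-atom and $Y=X^*$. Then $|X|\le|Y|$.

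**Lemma 9.** *Let $F$ be a fragment with $|F|\le|X|$ that meets $Y$ but is not contained in $Y$. Then $F$ meets $X$.*

*Proof.* By Lemma 4, $F\cup Y$ is a fragment with dual $F^*\cap X$. This dual is smaller than $X$, so it meets $F\cup Y$. Since $X\cap Y=\varnothing$, it meets $F$. ∎

### 4.1 Reduction

Take $\mathcal B=\mathcal B_X$ from Lemma 6. The set $X$ is a union of blocks, and by Lemma 9 so is $Y$. Hence the dual of each block is a union of blocks, and $\beta(\mathcal B)=\mu=\kappa$.

Free pairs and separations of $\Gamma/\mathcal B$ lift to $\Gamma$, with all cardinalities multiplied by the block size. So in $\Gamma/\mathcal B$ the singletons are fragments, the connectivity is $d_{\mathcal B}-1$, and the image of $X$ is a $\kappa$-atom. Block systems of $\Gamma/\mathcal B$ lift to block systems of $\Gamma$ with the same quotients, and $\beta$ is multiplied by the same factor.

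We may therefore replace $\Gamma$ by $\Gamma/\mathcal B$, and assume that $\mathcal B$ consists of singletons. Then:

* **(R1)** Singletons are fragments, so $\kappa=\mu=d-1$ and $M=n-d+1$. Distinct vertices $x,x'$ have distinct neighbourhoods, since otherwise $(\{x,x'\},x^*)$ would be a free pair of size $M+1$.
* **(R2)** Every singleton is an intersection of translates of $X$, and every $x^*$ is a union of translates of $Y$.
* **(R3)** Neither $X$ nor $Y$ is a union of blocks of a block system with block size at least 2.

For $X$, (R3) follows from (R2). If it failed for $Y$, then every $x^*$ would be a union of blocks. Vertices in the same block would then have equal neighbourhoods, contrary to (R1).

If $|X|=1$, then the vertex of $X$ has a loop and (a) holds. Assume from now on that $|X|\ge2$. Then $\Gamma$ is loopless and $M\ge4$. By (R3), $X$ is not a block.

Call a fragment $F$ *nontrivial* if $2\le|F|\le M-2$. The other fragments are the singletons and the sets $y^*$. Let $k$ be the least size of a nontrivial fragment, and call the fragments of size $k$ *lines*. Every vertex lies on the same number $r\ge1$ of lines.

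A nontrivial fragment has size at most $M-k$. So Lemma 4 gives:

* **(T)** If a line $Z$ meets a nontrivial fragment $F$ and $Z\not\subseteq F$, then $Z\cap F$ is a single vertex $z$, the set $F\cup Z$ is a fragment, and $z^*=F^*\cup Z^*$.

In this situation we call $Z$ a *tangent* of $F$.

### 4.2 The case $k\ge3$, $r\ge2$ gives (c)

Let $t(F)$ be the number of tangents of $F$. A line has $k(r-1)$ tangents.

Suppose that $Z$ is a tangent of $F$ and that $F\cup Z$ is nontrivial. Any other line not contained in $F$ has at most two points in $F\cup Z$. Since $k\ge3$, it has at most one, by (T). Therefore
$$t(F\cup Z)=t(F)-1+(k-1)(r-1)>t(F).$$

Start with a line and add tangents for as long as the result is nontrivial. We end with a nontrivial fragment $F$ such that $t(F)\ge k(r-1)$, with equality only if $F$ is a line. For every tangent $Z$ of $F$ we have $|F\cup Z|=M-1$. Thus $|F^*|=k$, and $F\cup Z=y^*$ for some $y\in F^*$. Different tangents give different $y$, since two lines cannot share $k-1$ points. So $t(F)\le k$.

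It follows that $r=2$, that $F$ is a line, and that $M=2k$. In particular every nontrivial fragment is a line.

Let $\Delta$ be the graph whose vertices are the lines, in which each $x\in V$ is an edge joining the two lines through $x$. It is simple and $k$-regular, and its stars are the lines. Put $\tau Z=Z^*$. If $Z_1\cap Z_2=\{x\}$, then Lemma 4 gives
$$Z_1^*\cap Z_2^*\neq\varnothing,\qquad x^*=Z_1^*\cup Z_2^*.$$
So $\tau$ is an automorphism of $\Delta$ with $\tau^2=1$, and $y\not\sim x$ exactly when $y$ has an end in common with $\tau x$. Since $\Gamma$ is loopless, every edge of $\Delta$ meets its image. Since $X\cap X^*=\varnothing$, the vertices $X$ and $\tau X$ of $\Delta$ are distinct and non-adjacent. This is (c).

### 4.3 The case $k\ge3$, $r=1$ is impossible

The lines now form a block system. Write $Z(x)$ for the line through $x$. Call $x\in F$ *loose in $F$* if $Z(x)\not\subseteq F$. By (R3), $X$ has a loose vertex. Since $|X|\ge k$, it does not lie in a line.

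Put $D(z)=z^*\setminus Z(z)^*$, a set of size $k-1$. By (T),
$$z\text{ loose in a nontrivial fragment }F\ \Longrightarrow\ D(z)\subseteq F^*.\tag{4}$$
Call the loose vertices of $Z^*$ the *ports* of the line $Z$. By transitivity, either all lines have ports or none do.

**Suppose that there are no ports.** In (4), every $y\in D(z)$ is then loose in $F^*$. Otherwise $z\in Z(y)^*$, hence $Z(z)\subseteq Z(y)^*$, hence $y\in Z(z)^*$, a contradiction. Applying this to $F$ and then to $F^*$, we see that a nontrivial fragment with a loose vertex has at least $k-1\ge2$ of them.

Take a nontrivial fragment $F$ with the least positive number of loose vertices, and let $z$ be one of them. The fragment $F\cup Z(z)$ is nontrivial, since otherwise $F$ would be the dual of a line and $z$ would be a port. It has exactly one loose vertex fewer than $F$, and so still has one. This contradicts the choice of $F$.

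**Suppose that there are ports.** Let $y$ be a port of $Z$. By (T), $Z(y)\cap Z^*=\{y\}$, and $Z^*\cup Z(y)$ is a fragment of size $M-1$. Its dual $Z\cap Z(y)^*$ is a single vertex $z$, and
$$z^*=Z(z)^*\cup Z(y).\tag{5}$$

By transitivity, every vertex $z$ satisfies (5) for some port $y$ of $Z(z)$. This port is unique, because $D(z)=Z(y)\setminus\{y\}$. Call it $\pi z$. In the situation above, $z$ is a port of $Z(y)$, and the same argument with $y$ and $z$ exchanged gives $\pi y=z$. So $\pi^2=1$, and $\pi$ maps each line bijectively onto its set of ports. Each line thus has $k$ ports, and they lie on distinct lines.

Since $k-1\ge2$, statements (4) and (T) give
$$z\text{ loose in a nontrivial fragment }F\ \Longrightarrow\ Z(\pi z)\subseteq F^*.\tag{6}$$

*Claim. If a nontrivial fragment $F$ meets a line $Z\ne F$, then $F^*$ contains at most one port of $Z$.*

Suppose that $F^*$ contains two ports $y_1,y_2$ of $Z$.

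If $F\cap Z=\{z\}$, we may assume that $y_1\ne\pi z$. Since $F^*\subseteq z^*=Z^*\cup Z(\pi z)$, the vertex $y_1$ is loose in $F^*$. By (6), $Z\subseteq F$, a contradiction.

If $Z\subsetneq F$, then $F^*\subseteq Z^*$, so $y_1$ and $y_2$ are loose in $F^*$. The fragment $F_1=F^*\cup Z(y_1)$ has size $M-|F|+k-1\le M-2$, and $y_2$ is loose in it. By (6), $Z\subseteq F_1^*\subseteq Z(y_1)^*$. This contradicts $|Z\cap Z(y_1)^*|=1$, and the claim follows.

Now fix $x$ and let $Z=Z(x)$. Intersect the translates of $X$ containing $x$ one at a time. By (R2), at some stage we have a partial intersection $F$ and a translate $F_1$, neither contained in $Z$, with $F\cap F_1\subseteq Z$. Both are nontrivial fragments of size at most $M/2$. By Lemma 4,
$$Z^*\subseteq(F\cap F_1)^*=F^*\cup F_1^*.$$
The left side contains all $k\ge3$ ports of $Z$. By the claim, the right side contains at most two. This is a contradiction.

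### 4.4 The case $k=2$ gives (b)

Let $\Lambda$ be the simple graph on $V$ whose edges are the lines. The group $G$ acts on $\Lambda$ by automorphisms, so $\Lambda$ is vertex-transitive. In this subsection, *components* are those of $\Lambda$, and $N$ still refers to $\Gamma$. Let $K(x)$ be the component of $x$, and let $c$ be the size of the components. Call a set *closed* if it is a union of components.

By (R1), distinct vertices are adjacent in $\Lambda$ exactly when they have at least $d-1$ common neighbours in $\Gamma$. By Lemma 4, every $\Lambda$-connected set of size less than $M$ is a fragment.

Let $C=V\setminus(X\cup Y)$, so $|C|=d-1$. The set $Q=\{v:C\subseteq N(v)\}$ is a clique of $\Lambda$. By Lemma 9, a line joining $y\in Y$ to $x\notin Y$ has $x\in X$. Then $N(x)\cap N(y)\subseteq C$, and equality holds by size. Thus:
$$\text{every line leaving }Y\text{ ends in }X\text{ and lies in }Q.\tag{7}$$
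By (R3), such a line exists. Let $K_0$ be the component containing $Q$. It meets both $X$ and $Y$.

**Step 1: $c\le M$, and the components are cliques.**

Suppose that $c>M$, and take a $\Lambda$-connected set $U$ of size $M-2$. Each $\Lambda$-neighbour $v\notin U$ of $U$ gives $U\cup\{v\}=y^*$ for some $y\in U^*$. As $|U^*|=2$, there are at most two such neighbours. So the components are not 3-connected. By the Mader–Watkins bound they are cycles, of length at least 5. At least two lines then leave $Y$, and (7) gives a triangle in $\Lambda$. This is a contradiction.

So $c\le M$. A component $K$ is finite and vertex-transitive, so it has no cut vertex. Every $K\setminus\{v\}$ is therefore a fragment. Taking intersections by Lemma 4, every nonempty proper subset of $K$ is a fragment. In particular $K$ is a clique.

If $c=M$, then $K\setminus\{v\}=y^*$ for some $y$. By transitivity, every $y^*$ is a component with one vertex removed. Since $\Gamma$ is loopless, that component is $K(y)$. So $\Gamma$ has type II. The two ends of a matching edge form a side of a separation of order $d-1$, so $|X|=2$ and (b) holds.

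Assume from now on that $c<M$. Then every nonempty subset of a component is a fragment.

**Step 2: the neighbourhoods.**

In a component $K$, any two of the sets $N(x)$ have a union of size $d+1$, and any three have a union of size $d+2$. By inclusion–exclusion, all their pairwise and triple intersections have size $d-1$. Hence there is a set $T(K)$ of size $d-1$ such that
$$N(x)=T(K)\cup\{p(x)\}\qquad(x\in K),$$
where $p(x)\notin T(K)$. Distinct components have distinct sets $T(K)$, and $T(K_0)=C$.

For every pair $(g,g')$ we have $p(gx)=g'p(x)$. So $p$ is surjective, and hence a permutation of $V$. Using the pair $(g',g)$, we also get $p^{-1}(gx)=g'p^{-1}(x)$.

Take $y\in K_0\cap Y$ and put $u=p(y)$. Then $u\in Y$. By (7), the clique $K(u)$ misses $C$, so $N(y)\cap K(u)=\{u\}$. Thus $y\notin T(K(u))$, and so $p(u)=y$. The maps $p$ and $p^{-1}$ agree at $y$. By the two identities above, they agree everywhere.

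Let $u\in T(K)$. Every $x\in K$ is adjacent to $u$ and satisfies $x\ne p(u)$, so $x\in T(K(u))$. Hence $K(u)\subseteq T(K)$. So every $T(K)$ is closed, and in particular $C$ is closed. By (7), it follows that:

* $K_0\subseteq X\cup Y$;
* $X\setminus K_0$ and $Y\setminus K_0$ are closed;
* $p$ maps $K_0\cap X$ into $X$ and $K_0\cap Y$ into $Y$.

Partition $V$ according to the ordered pair $(K(v),K(p(v)))$. This gives a block system $\mathcal E$ whose blocks are permuted by $p$. For a block $E\subseteq K$, the set $N(E)=T(K)\cup p(E)$ is a union of blocks, of size $d-1+|E|<n$. So $\beta(\mathcal E)=d-1$ and $d_{\mathcal E}<|\mathcal E|$.

Suppose that $p(v)\in K_0$ for some $v\in K_0$. Then $\{v,p(v)\}$ is a side of a separation of order $d-1$, so $|X|=2$. The adjacent vertices $v$ and $p(v)$ lie in the same block of $\mathcal E$, so $\Gamma/\mathcal E$ has type I. Thus (b) holds.

**Step 3: the remaining case $p(K_0)\cap K_0=\varnothing$ is impossible.**

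In this case a vertex $v\in K_0$ lies in $X$ exactly when $K(p(v))\subseteq X$. So $X$ is a union of blocks of $\mathcal E$. By (R3),
$$\text{the blocks of }\mathcal E\text{ are singletons.}\tag{8}$$

Since $X\not\subseteq K_0$, the closed set $Y\cup K_0$ has size less than $M$, and it is a fragment by Lemma 4. Its dual is $X'=X\setminus p(K_0)$. We have $|X'|<|X|\le M/2$. The set $X'$ is not closed, because $X'\cap K_0=X\cap K_0$.

Apply Lemma 6 to $X'$. We get a block system $\mathcal W$ of fragments with closed duals. Its block size $w$ divides $M$, and $M/w\ge3$. Both $V\setminus T(K)$, of size $M$, and $W^*$, of size $M-w$, are closed. So $c\mid w$, and in particular $w\ge c$.

The number $b=|W\cap K|$ is the same for all intersecting blocks $W\in\mathcal W$ and components $K$. It divides $c$, and $b<c$ because $X'$ is not closed. Put $s=c/b\ge2$. Write $F^+$ for the union of the components meeting $F$. Then $|W^+|=sw$.

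We construct, for $1\le j\le M/w-1$, a fragment $F_j$ that is a union of $j$ blocks of $\mathcal W$ and satisfies
$$|F_j^+|=jsw-(j-1)c.\tag{9}$$
Let $F_1$ be any block. Suppose that $F_j$ has been constructed and $(j+1)w<M$. By (9), $|F_j^+|>jw$. So some block $W$ disjoint from $F_j$ meets $F_j^+$.

Let $u$ be any vertex of $W\cap F_j^+$. By Lemma 4, $F_j\cup\{u\}$ is a fragment. Since $T(K(u))\subseteq N(F_j)$, its dual is obtained from $F_j^*$ by deleting the single vertex $p(u)$. Now apply Lemma 4 to $F_j\cup\{u\}$ and $W$, whose intersection is $\{u\}$. It shows that $F_{j+1}=F_j\cup W$ is a fragment, and that
$$F_j^*\cup W^*=u^*\cup\{p(u)\}=V\setminus T(K(u)).$$
The left side does not depend on $u$. So exactly one component meets both $F_j$ and $W$, which gives (9) for $j+1$.

Take $j=M/w-1\ge2$ and $y\in F_j^*$. Then $F_j$ lies in the closed set $V\setminus T(K(y))$, which has size $M=(j+1)w$. By (9),
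$$j(s-2)w+(j-1)(w-c)\le0.$$
Hence $s=2$ and $w=c$.

Finally, let $W$ meet $K$. The closed sets $W^*\subseteq V\setminus T(K)$ have sizes $M-c$ and $M$, so their difference is a single component. This component contains $p(W\cap K)$. Thus $W\cap K$ lies in one block of $\mathcal E$, and $b=1$ by (8). Then $w=c=2$. So $W$ is a line and lies in a component, contradicting $b=1$.

This proves Theorem 2. ∎

### 4.5 Proof of Theorem 1

We have $\kappa\le d$, since $\Gamma$ is not complete. A graph of type I, II or III has a separation whose order is one less than its degree:

* in type I, a vertex with a loop, and its non-neighbours;
* in type II, the ends of a matching edge, and the rest of their part;
* in type III, the stars at $v$ and $\tau v$ (each vertex of the graph has $2k-1$ non-neighbours, counting itself).

Such a separation of $\Gamma/\mathcal B$ lifts to a separation of $\Gamma$ of order $\beta(\mathcal B)$. So $\kappa$ is at most the right side of (2), and Theorem 2 gives equality. Formula (3) was proved in Section 3. ∎

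## 5. Proof of Theorem 3

The group $G$ of maps $x\mapsto uxv$, with $u,v\in R$, is admissible for $\operatorname{Cay}^+(R,S)$: take $g'(y)=v^{-1}yu^{-1}$. Its block systems are the partitions into cosets of a normal subgroup $H$. The corresponding quotient is $\operatorname{Cay}^+(R/H,SH/H)$, and $\beta=|SH|-|H|$. The quotient has type I exactly when $H\in\mathcal H$.

If $\kappa<|S|$, then the graph is not complete, because $S\ne R$. So part 2 follows from (3).

We shall use the following observation.

* **(O)** Let $L\le R_0$ be normal subgroups with $|R_0:L|\ge3$, and suppose that $S\cap R_0\subseteq sL\subseteq R_0$. Then $L\cup sL$ and the rest of $R_0$ form a separation of order $|R\setminus R_0|$.

Put $\lambda^*=\min_{L\in\mathcal L^*}(|SL|-|L|)$. We first prove that
$$\kappa=\min\{|S|,\eta,\lambda^*\}.\tag{10}$$
The inequality $\le$ follows from Section 4.5 and (O). For the converse, assume $\kappa<|S|$ and apply Theorem 2 to a $\kappa$-atom $X$. Let $\mathcal B$ consist of the cosets of $L$. A quotient of type I with $\beta=\kappa$ gives $\kappa=\eta$. Two cases remain.

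**Type III does not occur.** Suppose that (c) holds, and pass to $R/L$, so that $L=1$. Left and right translations permute the stars. Let $Z_1,Z_2$ be the two stars containing $1$.

Suppose that right translations are transitive on the stars. Then all stars have the same stabilizer under left translation. This stabilizer fixes $Z_1\cap Z_2=\{1\}$, so it is trivial. There are then at least $|R|$ stars, whereas their number is $2|R|/k<|R|$.

Every star is a right translate of $Z_1$ or $Z_2$, so these two lie in different orbits. Thus $Z_iz^{-1}=Z_i$ for all $z\in Z_i$, and $Z_1,Z_2$ are subgroups. They are not both normal, since the star $X$ is not a block. Conjugation permutes them, so some element $x$ interchanges them.

The stars $Z_1^*$ and $Z_2^*$ meet in a single element $t$. Conjugations are automorphisms of the graph, so $t$ is central. We have
$$R\setminus S=1^*=Z_1^*\cup Z_2^*=(Z_1\cup Z_2)t.$$
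There are no loops, so $x^2t^{-1}\in Z_1\cup Z_2$. This element commutes with $x$, so it lies in $Z_1\cap Z_2$, and $x^2=t$. The same argument applies to $xz$ for every $z\in Z_1$. From $(xz)^2=x^2$ we get $x^{-1}zx=z^{-1}$. So $x$ normalizes $Z_1$, a contradiction.

**Type II.** Here $|X|=2|L|$. The parts of the quotient are the classes of the relation $x^*\cap y^*\ne\varnothing$, so they form a block system. They are therefore the cosets of a normal subgroup $R_0/L$ of order at least 4.

The neighbourhood of the identity gives $SL=(R\setminus R_0)\cup sL$ for some $s\in S\cap R_0$, and $\kappa=|R\setminus R_0|$. Since $S$ is invariant under conjugation, $sL$ is central. Since the quotient is loopless, $SL$ contains no square.

Let $H/L$ be the Sylow 2-subgroup of $\langle sL\rangle$. Then $sH$ has odd order, so it is a square in $R/H$. If $H\ne R_0$, then $H\in\mathcal H$ and $|SH|-|H|=|R\setminus R_0|$, so $\kappa=\eta$.

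If $H=R_0$, then (S1) and (S2) hold. So does (S3), since otherwise (O) would give a separation of order $\kappa$ with a side smaller than $X$. Hence $\kappa=\lambda^*$. This proves (10).

**Uniqueness, and the bound on $\eta$.** Let $L\in\mathcal L^*$ satisfy $|SL|-|L|<|S|$, with $s$ and $R_0$ as in (S1)–(S3). Put $S_0=S\cap R_0$ and $U=R\setminus(R_0\cup S)$. The inequality says that $|U|<|S_0|$, and also $|S_0|\le|L|$.

Let $H$ be any normal subgroup with $SH\ne R$ and $|SH\setminus S|<|H|$. Following the outline of [GLS], we show that
$$H\le L\quad\text{or}\quad L\le H<R_0.\tag{11}$$

Suppose first that $H\not\le R_0$. Then at least half of every $H$-coset lies outside $R_0$. The set $R\setminus SH$ is a nonempty union of $H$-cosets, and its part outside $R_0$ lies in $U$. Hence $|H|\le2|U|<2|L|$ and $|R_0\setminus SH|\le|U|<|L|$. This gives
$$|SH\setminus S|\ge|R_0|-|S_0|-|R_0\setminus SH|>2|L|>|H|,$$
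a contradiction. So $H\le R_0$, and $H\ne R_0$ because $SR_0=R$.

It follows that $|S_0H\setminus S_0|<|H|$. If $H\not\le L$, then each $H$-coset contains at most $|H\cap L|\le|H|/2$ elements of $S_0$. So $S_0$ meets only one $H$-coset, and lies in a coset of $H\cap L$. By (S3), $L\le H$. This proves (11).

If $H\le L$, then $SH\subseteq SL$ contains no square. If $L\le H<R_0$, then $SH=(R\setminus R_0)\cup sH$, and $sH/L$ consists of generators of $\langle sL\rangle$. None of these is a square in $R/L$, since $sL$ is not. In both cases $H\notin\mathcal H$. Therefore $\eta\ge|S|$.

Finally, let $L'\ne L$ be another member of $\mathcal L^*$ with $|SL'|-|L'|<|S|$, with associated $s'$ and $R_0'$. By (11) and symmetry we may assume that $L<L'<R_0$. Then
$$R_0\setminus sL'=R\setminus SL'=R_0'\setminus s'L'.$$
So $|R_0|=|R_0'|$, and $R_0$ contains more than half of $R_0'$. Hence $R_0'=R_0$. But then $S\cap s'L'=S_0\subseteq sL$, contrary to (S3) for $L'$.

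Together with (10), this proves part 1. ∎

## 6. Generalized Cayley graphs

Let $\sigma$ be an automorphism of a finite group $R$ with $\sigma^2=1$, and let $S\subseteq R$ satisfy $\sigma(S)=S^{-1}$. The *generalized Cayley graph* of Marušič, Scapellato and Zagaglia Salvi [MSZ] has vertex set $R$, with $x\sim y$ if and only if $\sigma(x)^{-1}y\in S$. We allow loops. The graphs of [GLS] are the case in which $R$ is abelian and $\sigma$ is inversion.

Left translations form an admissible group, with $g'=\sigma(g)$. Its block systems are the partitions into left cosets of a subgroup $H$, and $\beta=|\sigma(H)SH|-|H|$. So (2) determines the connectivity of every such graph.

**Corollary 10.** *In a non-complete generalized Cayley graph, every $\kappa$-atom is a union of at most two left cosets of subgroups. Moreover, either $\kappa=|S|$, or*
$$\kappa=\min\{|\sigma(H)SH|-|H|:H\le R,\ \sigma(H)SH\ne R\}.$$

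*Proof.* The formula is (3). If $\kappa=|S|$, then the $\kappa$-atoms are singletons. Otherwise apply Theorem 2; only case (c) needs comment. There $R$ acts on $\Delta$. Let $u_1u_2$ be the edge corresponding to the block of the identity, and let $X$ correspond to the star at $v$. Then
$$X=\{g:gu_1=v\}\cup\{g:gu_2=v\},$$
and each of these two sets is empty or a left coset of a stabilizer. ∎

**Example: type III is necessary.** Let $\Delta$ have vertex set $\mathbb Z_9\times\mathbb Z_2$, with $(i,\varepsilon)$ adjacent to $(j,\delta)$ when $j=i\pm1$. It is 4-regular, triangle-free and not bipartite, and it has 36 edges.

Put $\rho(i,\varepsilon)=(i+1,\varepsilon)$, and put $t_u(i,\varepsilon)=(i,\varepsilon+u_i)$ for $u\in\mathbb Z_2^9$. Let $R$ be generated by $\rho$ and the four maps $t_u$ with $u_{i+3}=u_i$ for all $i$ and $u_0+u_1+u_2=0$. This group has order 36 and acts regularly on the edges of $\Delta$.

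Let $\tau=t_z$, where $z_i=1$ exactly when $3\mid i$. Then $\tau$ normalizes $R$ and fixes an end of every edge. The resulting graph $\Gamma$ of type III is a loopless generalized Cayley graph on $R$, with $\sigma(g)=\tau g\tau$. Its degree is $36-7=29$.

In a free pair $(X,Y)$ of $\Gamma$, every edge in $\tau X$ meets every edge in $Y$. If one side is a singleton, the pair has size at most 8. Suppose that both sides have at least two elements. Since $\Delta$ is triangle-free, there are two possibilities.

* If $\tau X$ contains two disjoint edges, then $Y$ consists of two disjoint edges, and the pair has size 4.
* Otherwise $\tau X$ and $Y$ lie in a common star.

So $M=8$ and $\kappa=28$, and the only nontrivial fragments are the stars.

Suppose that, for some admissible group, a quotient of type I or II had $\beta=28$. Its blocks would be fragments whose duals are unions of blocks, so they would be singletons or stars. Singletons are excluded, because $\Gamma$ has no loop and no fragment of size 2. Stars are excluded, because they cannot partition the edges of a non-bipartite graph. Without type III, formula (2) would therefore give 29 instead of 28.
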